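# A short proof of the propagation of fractional regularity for the generalized KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Linares, Ponce and Vega proved that $H^s$ regularity of the datum on a right half-line travels to the left with infinite speed under the $k$-generalized KdV flow. We give an elementary, self-contained proof that treats all $k$ and all $s>0$ at once. We estimate the high-frequency tails of the solution instead of its fractional derivatives. The weighted $L^2$ norm of each tail is controlled by that of the preceding tail, and one application of Gronwall's inequality gives the theorem. The proof needs no Kato–Ponce inequality, no interpolation, no induction on $s$ and no approximation by smooth solutions.

## 1. Introduction

We consider real solutions of

$$
u_t+u_{xxx}+u^ku_x=0,\qquad u(\cdot,0)=u_0,\qquad x\in\mathbb R,\quad k\in\mathbb Z^+. \tag{1}
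$$

Write $J^s=(1-\partial_x^2)^{s/2}$ and $\langle \xi\rangle=(1+\xi^2)^{1/2}$. For $u_0\in H^\sigma(\mathbb R)$ with $\sigma>3/4$, the well-posedness theory ([10]; see [9, Theorem A1]) provides a solution with

$$
u\in C([0,T];H^\sigma),\qquad u_x\in L^4([0,T];L^\infty). \tag{2}
$$

For fixed $k$ and $\sigma$, both norms are bounded in terms of $T$ and $\|u_0\|_{H^\sigma}$.

### Previous results

Isaza, Linares and Ponce [6] discovered that, for these solutions, regularity of integer order on a right half-line propagates to the left with infinite speed. Kenig, Linares, Ponce and Vega extended this to fractional orders.

**Theorem A** ([9, Theorem 1.1]). *Let $u$ be the solution above, and suppose that $J^su_0\in L^2(x_0,\infty)$ for some $s>3/4$ and $x_0\in\mathbb R$. Then for $r\in(3/4,s]$, $v\ge0$ and $0<\epsilon<R$,*

$$
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^{\infty}(J^ru)^2\,dx\le c,
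\qquad
\int_0^T\!\!\int_{x_0+\epsilon-vt}^{x_0+R-vt}(J^{s+1}u)^2\,dx\,dt\le c'.
$$

*The constants depend on the datum only through $\|u_0\|_{H^\sigma}$ and, respectively, $\|J^ru_0\|_{L^2(x_0,\infty)}$ and $\|J^su_0\|_{L^2(x_0,\infty)}$.*

The proof in [9] is a weighted energy estimate for $J^su$, written out formally for $k=1$. It uses:

- the Kato–Ponce commutator and product inequalities [8];
- a further estimate for commutators of $J^s$ with cutoffs;
- localization results based on pseudodifferential operators and complex interpolation;
- an induction on the integer part of $s$, which starts from the local smoothing estimate of [10] and splits the nonlinearity into seven terms at each step.

The method was later adapted to other equations, for example in [3, 11]. The most recent treatment I know that covers Theorem A is that of Garzón and Riaño [5], who allow polynomial nonlinearities and more general dispersion. It also rests on pseudodifferential calculus, the Kato–Ponce inequalities and a separate local smoothing theorem, and it justifies the computations by approximation with smooth solutions. I know of no earlier proof of Theorem A by a different method.

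### What is new

We prove the following statement from scratch.

**Theorem 1.** *Let $u\in C([0,T];L^2(\mathbb R))$ be a real distributional solution of (1) such that*

$$
\sup_{0\le t\le T}\|u(t)\|_\infty+\int_0^T\|u_x(t)\|_\infty\,dt\le B<\infty .
$$

*Let $s>0$ and $x_0\in\mathbb R$, and assume that*

$$
A:=\|J^su_0\|^2_{L^2(x_0,\infty)}+\sup_{0\le t\le T}\|u(t)\|_2^2<\infty .
$$

*Then for all $r\le s$, $v\ge 0$ and $0<\epsilon<R$,*

$$
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^{\infty}(J^ru)^2\,dx
+\int_0^T\!\!\int_{x_0+\epsilon-vt}^{x_0+R-vt}(J^{s+1}u)^2\,dx\,dt\le CA,
$$

*where $C=C(k,r,s,v,\epsilon,R,T,B)$.*

Theorem 1 contains Theorem A. By Sobolev embedding and Hölder's inequality, the norms in (2) control $B$ and $\sup_t\|u(t)\|_2$. To bound $c$ in terms of $\|J^ru_0\|_{L^2(x_0,\infty)}$, apply Theorem 1 with $r$ in place of $s$ and $R=2\epsilon$. This deduction is our only use of the well-posedness theory.

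The weaker hypotheses are a by-product. The contribution is the proof, which rests on two observations about the part $Q_Nu$ of $u$ at frequencies above $N$.

1. If $p$ is the part of $u$ at frequencies below $N/(k+1)$, then $Q_N(p^{k+1})=0$. Hence $Q_Nu$ solves a linear equation whose source is bounded *pointwise* by an average of one lower tail. This replaces all the fractional commutator and product estimates.
2. Let the weight in the energy estimate vary on the scale $N^{-1/2}$. Then the errors it creates have size $N$, while the smoothing term has size $N^2$ and absorbs them. This replaces the induction and the local smoothing input.

Together they give the two-term inequality (11) below, which we multiply by $N^{2s}$ and sum. The operator $J^s$ never meets the equation. It appears only in Lemma 2, which translates the hypothesis and the conclusion into statements about tails.

The ingredients have classical origins. The weighted identity is Kato's [7], and the pointwise commutator bound is the one in Friedrichs' lemma [4]. Comparing a nonlinearity with its value on the low-frequency part is an idea from paradifferential calculus [1]. Weights depending on both position and frequency are familiar from microlocal smoothing [2], and measuring smoothness by tails comes from approximation theory [12]. Lemma 2 is proved by the usual parametrix argument for interior elliptic regularity. Everything we need from these sources is proved below.

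## 2. Tails

Fix a real even Schwartz function $\varphi$ whose Fourier transform $\hat\varphi(\xi)=\int e^{-ix\xi}\varphi(x)\,dx$ takes values in $[0,1]$, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put

$$
P_Nf(x)=\int\varphi(y)f(x-y/N)\,dy,\qquad Q_N=1-P_N .
$$

Thus $P_N$ is the Fourier multiplier $\hat\varphi(\xi/N)$. Let

$$
q=2(k+1).
$$

From now on $N$ ranges over $\{1,q,q^2,\dots\}$. For an open interval $I$, bounded or not, let $I^\delta$ be its open $\delta$-neighbourhood, and set

$$
[f]_{s,I}^2=\sum_N N^{2s}\|Q_Nf\|_{L^2(I)}^2 .
$$

**Lemma 2.** *Let $s>0$, $r\le s$ and $\delta>0$. For $f\in L^2(\mathbb R)$,*

$$
[f]_{s,I}\lesssim\|J^sf\|_{L^2(I^\delta)}+\|f\|_2,
\qquad
\|J^rf\|_{L^2(I)}\lesssim[f]_{s,I^\delta}+\|f\|_2,
$$

*with constants independent of $f$ and $I$.*

*Proof.* Say that a smooth function $\alpha(\xi)$, scalar or $\ell^2$-valued, has *order* $s$ if $|\alpha^{(n)}(\xi)|\le C_n\langle\xi\rangle^{s-n}$ for all $n\ge0$. Write $\alpha(D)$ for the corresponding Fourier multiplier. Consider the vector

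$$
b(\xi)=\Big(1,\ \big(N^s(1-\hat\varphi(\xi/N))\big)_N\Big)\in\ell^2,
$$

for which $\|b(D)f\|_{L^2(I)}^2=\|f\|_{L^2(I)}^2+[f]_{s,I}^2$.

The entry indexed by $N$ lies in $[0,N^s]$. It vanishes if $N\ge|\xi|$ and equals $N^s$ if $N\le|\xi|/2$. Summing a geometric series gives $|b(\xi)|\approx\langle\xi\rangle^s$. For $n\geq1$, the $n$-th derivative of this entry is $O(N^{s-n})$. It vanishes unless $N<|\xi|<2N$, which holds for at most one $N$. So $b$ has order $s$.

It suffices to prove

$$
\|\alpha(D)f\|_{L^2(I)}\lesssim\|\beta(D)f\|_{L^2(I^\delta)}+\|f\|_2 \tag{3}
$$

for $(\alpha,\beta)=(b,\langle\xi\rangle^s)$ and for $(\alpha,\beta)=(\langle\xi\rangle^r,b)$. In both cases $\alpha$ and $\beta$ have order $s$, and $|\beta|\gtrsim\langle\xi\rangle^s$. Hence the column or row vector $\gamma=\alpha\beta^*/|\beta|^2$ has order $0$, and $\gamma\beta=\alpha$.

Choose a smooth $\theta:\mathbb R\to[0,1]$, supported in $I^\delta$ and equal to $1$ on $I^{\delta/2}$, with derivative bounds depending only on $\delta$. With $F=\beta(D)f$,

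$$
\alpha(D)f=\gamma(D)(\theta F)+\gamma(D)\big((1-\theta)F\big).
$$

By Plancherel's theorem, the first term has $L^2$ norm $\lesssim\|F\|_{L^2(I^\delta)}$.

For the second term, let $\kappa$ be the convolution kernel of $\gamma(D)$. If $n\ge l+2$, then $\partial_\xi^n(\xi^l\gamma)$ is integrable, so $x^n\kappa^{(l)}$ is bounded. Thus $\kappa$ agrees on $|x|>\delta/4$ with a Schwartz function $\tilde\kappa$. Since $(1-\theta)F$ vanishes on $I^{\delta/2}$, the second term equals $\tilde\kappa*((1-\theta)F)$ on $I$. For an integer $j\ge s$,

$$
\|\tilde\kappa*((1-\theta)F)\|_2\lesssim\|(1-\theta)F\|_{H^{-j}}\lesssim\|F\|_{H^{-j}}\lesssim\|f\|_2 .
$$

The outer inequalities follow from Plancherel's theorem, and the middle one from the Leibniz rule in $H^j$ and duality. This proves (3). $\square$

## 3. Proof of Theorem 1

By translation we may assume $x_0=0$. Put $\delta=\epsilon/4$ and $g(t)=\|u_x(t)\|_\infty$. Constants may depend on the parameters listed in Theorem 1, but not on $N$ or $t$. Computations at a fixed time are made when $g(t)<\infty$. This holds for almost every $t$, and $u(t)$ is then Lipschitz.

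### Step 1. The equation for a tail

Fix $N\ge q$ and write

$$
w=Q_Nu,\qquad z=Q_{N/q}u,\qquad p=P_{N/q}u=u-z .
$$

The Fourier transform of $p$ is supported in $|\xi|\le N/(k+1)$. Therefore $Q_N(p^{k+1})=0$. Also $Q_Np=0$, so $Q_Nz=w$. Now factor

$$
\frac{u^{k+1}-p^{k+1}}{k+1}=az,\qquad a=\frac1{k+1}\sum_{j=0}^ku^jp^{k-j}.
$$

The operator $P_{N/q}$ commutes with $\partial_x$ and has norm at most $\|\varphi\|_1$ on $L^\infty$. So $|a|\lesssim1$ and $|a_x|\lesssim g$. Moreover,

$$
\frac{Q_N(u^{k+1})}{k+1}=Q_N(az)=aw+aP_Nz-P_N(az).
$$

Applying $Q_N$ to (1) therefore gives

$$
w_t+w_{xxx}+(aw)_x=G,\qquad G=\partial_x\big(P_N(az)-aP_Nz\big). \tag{4}
$$

Since $\partial_xP_Nf(x)=\int N\varphi'(y)f(x-y/N)\,dy$, we have

$$
G(x)=\int\Big[N\varphi'(y)\big(a(x-y/N)-a(x)\big)-\varphi(y)a_x(x)\Big]z(x-y/N)\,dy .
$$

Using $|a_x|\lesssim g$, we obtain

$$
|G(x)|\lesssim g\int\big(|y\varphi'(y)|+|\varphi(y)|\big)\,|z(x-y/N)|\,dy. \tag{5}
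$$

### Step 2. The weight

Fix a smooth $h\ge0$ that vanishes exactly on $[2\delta,R+\delta]$ and equals $|x|$ for large $|x|$. Let $m=4s+2$, and define

$$
\rho_N(x)=\big(1+\sqrt N\,h(x)\big)^{-m},\qquad \omega_N(x)=\int_{-\infty}^x\rho_N(y)\,dy .
$$

Both functions are nonincreasing in $N$. In particular $\omega_N\le\omega_1\lesssim1$. From the definition,

$$
\rho_N=1\ \text{ on }[2\delta,R+\delta],\qquad
\omega_N\ge\delta\ \text{ on }[3\delta,\infty),\qquad
\omega_N\lesssim N^{-2s-1}\ \text{ on }(-\infty,\delta]. \tag{6}
$$

The last bound holds because $\omega_N(\delta)\le N^{-m/2}\int_{-\infty}^{\delta}h^{-m}$. Since $h'$ and $h''$ are bounded, differentiating twice gives

$$
|\rho_N''|\lesssim N\rho_N. \tag{7}
$$

Since $h$ is Lipschitz,

$$
1+\sqrt N\,h(x)\le(1+C|y|)\big(1+\sqrt N\,h(x+y/N)\big).
$$

Hence $\rho_N(x+y/N)\lesssim\langle y\rangle^m\rho_N(x)$. Integrating in $x$ gives the same bound for $\omega_N$. At time $t$, write $\|f\|_\mu^2=\int f(x)^2\mu(x+vt)\,dx$. We have shown that

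$$
\|f(\cdot-y/N)\|_\mu\lesssim\langle y\rangle^{m/2}\|f\|_\mu
\qquad\text{for }\mu=\rho_N\text{ and }\mu=\omega_N. \tag{8}
$$

This has two consequences:

$$
\|G\|_{\omega_N}\lesssim g\,\|z\|_{\omega_N},
\qquad
N\|w\|_{\rho_N}\lesssim\|w_x\|_{\rho_N}. \tag{9}
$$

The first follows from (5), (8) and Minkowski's inequality. For the second, note that $P_{N/2}w=0$ and $\int\varphi=1$. Thus

$$
w(x)=\int\varphi(y)\big(w(x)-w(x-2y/N)\big)\,dy
=\frac2N\int\!\!\int_0^1y\varphi(y)\,w_x(x-2\lambda y/N)\,d\lambda\,dy,
$$

and (8) and Minkowski's inequality apply again.

### Step 3. The energy inequality

Define

$$
e_N(t)=\|Q_Nu(t)\|_{\omega_N}^2,\qquad d_N(t)=\|Q_Nu(t)\|_{\rho_N}^2 .
$$

Both are continuous in $t$, and both are $\lesssim A$ because the weights are bounded.

Keep $N\ge q$ fixed, and abbreviate $\omega=\omega_N(x+vt)$ and $\rho=\rho_N(x+vt)$. The function

$$
f:=w_t+w_{xxx}=-Q_N(u^ku_x)
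$$

belongs to $L^1([0,T];L^2)$, since $\|u^ku_x\|_2\le B^{k-1}\|u\|_2\,g$. We use Kato's identity in the form

$$
e_N(t)+3\int_0^t\!\!\int\rho\,w_x^2
\le e_N(0)+\int_0^t\!\!\int\Big((\rho''+v\rho)w^2+2\omega wf\Big). \tag{10}
$$

To prove (10), first replace $w$ and $f$ by $P_Lw$ and $P_Lf$. The function $W=P_Lw$ is absolutely continuous in time with values in every $H^n$. Integration by parts gives

$$
-2\int\omega WW_{xxx}=-3\int\rho W_x^2+\int\rho''W^2 .
$$

As $\omega_t=v\rho$, (10) holds for $W$ with equality. Now let $L\to\infty$. Since $P_Lw_x\to w_x$ almost everywhere, Fatou's lemma handles the term $\rho W_x^2$. All other terms converge because $w\in C_tL^2_x$ and $f\in L^1_tL^2_x$.

By (4), $f=G-(aw)_x$, and therefore

$$
2\omega wf=2\omega wG+(a\rho-a_x\omega)w^2-(\omega aw^2)_x .
$$

The last term is integrable in $x$, because all the others are. Its integral is zero, because $\omega aw^2$ is integrable too. By (7), the first bound in (9) and $\|z\|_{\omega_N}^2\le e_{N/q}$, we get

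$$
\int\Big((\rho''+v\rho)w^2+2\omega wf\Big)dx\le CNd_N+Cg\,(e_N+e_{N/q}).
$$

By the second bound in (9), $3\int\rho w_x^2\,dx\ge2c_0N^2d_N$ for some constant $c_0>0$. Choose $N_0\ge q$ with $c_0N_0\ge C$. For $N\ge N_0$ the term $CNd_N$ is absorbed by the left side of (10), and we obtain

$$
\boxed{\;e_N(t)+c_0N^2\int_0^td_N\,d\tau\le e_N(0)+C\int_0^tg\,\big(e_N+e_{N/q}\big)\,d\tau .\;} \tag{11}
$$

### Step 4. Summation

By (6) and the first inequality of Lemma 2,

$$
\sum_NN^{2s}e_N(0)\lesssim[u_0]_{s,(\delta,\infty)}^2+\sum_NN^{-1}\|u_0\|_2^2\lesssim A .
$$

For $M\ge1$, consider the finite sum

$$
E_M(t)=\sum_{N\le M}N^{2s}\Big(e_N(t)+c_0N^2\int_0^td_N\,d\tau\Big).
$$

The terms with $N<N_0$ contribute $\lesssim A$. To the others we apply (11), noting that

$$
\sum_{q\le N\le M}N^{2s}e_{N/q}\le q^{2s}E_M .
$$

No tail with index above $M$ appears. So, with $C$ independent of $M$,

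$$
E_M(t)\le CA+C\int_0^tg(\tau)E_M(\tau)\,d\tau .
$$

The function $E_M$ is continuous, and Gronwall's inequality gives $E_M(t)\le CAe^{CB}$. Letting $M\to\infty$ and using the first two properties in (6), we conclude that

$$
\sup_{0\le t\le T}\,[u(t)]^2_{s,\,(3\delta-vt,\,\infty)}
+\int_0^T[u(t)]^2_{s+1,\,(3\delta-vt,\,R+\delta-vt)}\,dt\lesssim A .
$$

Recall that $\epsilon=4\delta$. Apply the second inequality of Lemma 2 with $I=(\epsilon-vt,\infty)$. Then apply it with $I=(\epsilon-vt,R-vt)$ and both exponents equal to $s+1$. Its constants do not depend on $I$, so Theorem 1 follows. $\blacksquare$

## 4. Two remarks

**Integer orders.** The integer-order propagation theorem of [6] was not used, and it follows from Theorem 1. The proof of (3) applies to $(\alpha,\beta)=(\langle\xi\rangle^l,(1,(i\xi)^l))$. So $u_0\in L^2$ and $\partial_x^lu_0\in L^2(x_0,\infty)$ imply $J^lu_0\in L^2(x_0+\delta,\infty)$ for every $\delta>0$. The pairs $((i\xi)^j,\langle\xi\rangle^j)$ convert the conclusions back to ordinary derivatives.

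**Polynomial nonlinearities.** Suppose $u^ku_x$ is replaced by $\partial_x\Phi(u)$, where $\Phi$ is a real polynomial of degree $k+1$ with $\Phi(0)=\Phi'(0)=0$. The same proof works, with $a$ the polynomial $(\Phi(u)-\Phi(p))/(u-p)$.
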